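\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Multilateral inversion with arbitrary sequences]
{Bilateral and multilateral matrix inversion\\ with arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlosser's three-parameter bilateral matrix inverse is extended to
arbitrary sequences and to every dimension $r$. The new pair of matrices
depends on $r+1$ sequences of affine functions in general position and on
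a point $\lambda$ of projective space. Special cases are the triangular
inverses of Krattenthaler and Warnaar, their $A_r$ extensions, and
Schlosser's bilateral and $A_r$ multilateral inverses. Both orthogonality
relations hold for almost every $\lambda$, though not always for every
$\lambda$. For $r\le2$ the only decay assumed is the one which makes the
defining products converge absolutely. For $r\ge3$ a weight is needed,
and we determine its optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Krattenthaler's matrix inverse~\cite{Kr} may be stated as follows. For
arbitrary sequences $(a_t)$ and $(c_t)$, the lower-triangular matrices
with entries
\begin{equation}\label{kr}
f_{nk}=\frac{\prod_{t=k+1}^{n}(a_t-c_n)}{\prod_{t=k}^{n-1}(c_t-c_n)},
\qquad
g_{kl}=\frac{a_k-c_k}{a_l-c_l}\,
\frac{\prod_{t=l}^{k-1}(a_t-c_l)}{\prod_{t=l+1}^{k}(c_t-c_l)}
\end{equation}
are inverses of each other. The freedom in the two sequences accounts for
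many classical inversions, such as those of Bressoud~\cite{Br} and
Gasper~\cite{Ga}. An elliptic version is due to Warnaar~\cite{Wa}, and
multidimensional versions to Schlosser~\cite{S97} and to Rosengren and
Schlosser~\cite{RS20}.

Less is known about matrices which are not triangular.
Schlosser~\cite[Theorem~3.1]{S03} used Bailey's ${}_6\psi_6$ summation to
invert the matrix
\begin{equation}\label{sch}
\left(\frac{1-aq^{2k}}{1-a}\,
\frac{(c;q)_{k+l}(a/b;q)_{k-l}}{(bq;q)_{k+l}(aq/c;q)_{k-l}}\,q^{k-l}
\right)_{k,l\in\Z},
\end{equation}
thereby adding a parameter to Bressoud's result. He later obtained
multilateral inverses from multiple series summations~\cite{S09,S24}.
These all have finitely many parameters. Ma~\cite{Ma} derived a bilateral
$(f,g)$-inversion, which includes that of \eqref{sch}, from a
one-dimensional telescoping sum with arbitrary sequences. Telescoping,
however, addresses only one of the two orthogonality relations. For
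\eqref{sch} the other one follows by symmetry. For general sequences
there is no such symmetry, and the second relation can be false.

We prove a two-sided inversion with arbitrary sequences in every
dimension. In dimension one it reads as follows. Let $a_t,c_t$
($t\in\Z$) be distinct non-zero numbers such that
$A(z)=\prod_t(1-z/a_t)$ and $C(z)=\prod_t(1-z/c_t)$ converge absolutely.
Let $k$ run through $\Z$, and $z$ through the roots of
$C(z)=\lambda A(z)$. Then, for almost every $\lambda\in\C$, the matrices
\begin{equation}\label{one}
\begin{split}
f_{zk}&=\frac{\prod_{t>k}(1-z/a_t)\prod_{t<k}(1-z/c_t)}
{A(z)C'(z)-A'(z)C(z)},\\
g_{kz}&=\Big(\frac1{a_k}-\frac1{c_k}\Big)
\prod_{t<k}(1-z/a_t)\prod_{t>k}(1-z/c_t)
\end{split}
\end{equation}
are inverses of each other. The value $\lambda=0$ gives \eqref{kr}, and
two sequences of the form $xq^t+q^{-t}/x$ give \eqref{sch}. Thus
$\lambda$ is Schlosser's additional parameter, now attached to
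Krattenthaler's inverse in place of Bressoud's.

Several ingredients have a history. In dimension one our first
orthogonality relation is the telescoping identity of Chu~\cite{Ch} and
Ma~\cite{Ma}, and is not claimed as new. When $C/A$ is a Blaschke product
for a half-plane and $|\lambda|=1$, the pair \eqref{one} expresses the
change from a Malmquist--Takenaka basis to a Clark basis~\cite{Cl}; see
\cite{BY} for related completeness problems. Our finite identities rest on
the classical duality between Bezoutians and residues. Residue formulas
for certain transcendental systems appear in \cite{KKM}, and the idea of
counting solutions on average over the right-hand side is that of
Carlson~\cite{Ca}.

Section~\ref{secpre} fixes the notation. Section~\ref{secmain} contains
the main theorem and its proof, apart from an estimate which is
established in Section~\ref{secest}. In Section~\ref{secappl} we recover
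known inversions and find further explicit ones. Section~\ref{secmore}
shows that the exceptional values of $\lambda$ really occur and that our
decay condition is optimal.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
Fix $r\ge1$ and put
\[
\Lambda=\{k=(k_0,\dots,k_r)\in\Z^{r+1}:k_0+\dots+k_r=0\}.
\]
For $0\le i\le r$ and $t\in\Z$ let
$\ell_{i,t}(z)=\ell_{i,t}(0)+u_{i,t}\cdot z$ be an affine function on
$\C^r$. We write $|z|=\max|z_j|$ for points and $|u|=\sum|u_j|$ for
gradients. Our hypotheses are general position and summability:
\begin{enumerate}
\item[(G)] Any $r$ of the vectors $u_{i,t}$ are linearly independent, and
so are any $r+1$ of the vectors $(\ell_{i,t}(0),u_{i,t})$.
\item[(S)] With $\alpha=\max(0,r/2-1)$, we have
\[
\sum_{i,t}\big(|\ell_{i,t}(0)-1|+(1+|t|)^{\alpha}|u_{i,t}|\big)<\infty.
\]
\end{enumerate}
Describing a determinant by its $i$-th row, we define
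\[
A_i=\prod_{t\in\Z}\ell_{i,t},\qquad
W=\det_{0\le i\le r}(A_i,\nabla A_i),\qquad
D_k=\det_{0\le i\le r}\big(\ell_{i,k_i}(0),u_{i,k_i}\big).
\]
By (G) the entire functions $A_i$ have no common zero, so they define a
holomorphic map
\[
\Phi=[A_0:\dots:A_r]:\C^r\to\mathbb P^r,
\]
whose critical points are the zeros of $W$. Put
$Z_\lambda=\Phi^{-1}(\lambda)$. We call $\lambda$ \emph{regular} if $W$
has no zero in $Z_\lambda$; the set $Z_\lambda$ is then discrete. Almost
every $\lambda$ is regular, by Sard's theorem.

The points of $\mathbb P^r$ without a zero coordinate form the torus
$\T=(\C^*)^r$. In this chart $\Phi$ becomes
$R=(A_1/A_0,\dots,A_r/A_0)$, with logarithmic Jacobian
\[
J=\det(\partial_j\log R_i)=W/(A_0\cdots A_r).
\]
Lebesgue measure is denoted by $dV$, and $d\mu=|z_1\cdots z_r|^{-2}dV$ is
the Haar measure of $\T$. From now on $C$ and $c$ denote positive
constants which may change from line to line.

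For $0<|q|<1$ we use $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$,
$(x;q)_k=(x;q)_\infty/(xq^k;q)_\infty$, and
\[
\langle x\rangle=(qx;q)_\infty(q/x;q)_\infty,\qquad
\theta(x)=(1-x)\langle x\rangle .
\]

\subsection{Inverse relations}
Let $Z$ be a countable set. Matrices $(f_{zk})$ and $(g_{kz})$, where
$z\in Z$ and $k\in\Lambda$, are called \emph{inverses} of each other if
\begin{align}
\sum_{k\in\Lambda}f_{zk}g_{kw}&=\delta_{zw}\qquad(z,w\in Z),\label{o1}\\
\sum_{z\in Z}g_{kz}f_{zl}&=\delta_{kl}\qquad(k,l\in\Lambda),\label{o2}
\end{align}
with all series absolutely convergent. The systems
$\sum_kf_{zk}a_k=b_z$ and $\sum_zg_{kz}b_z=a_k$ then imply each other,
provided that the double sums involved converge absolutely. Replacing
$f_{zk}$ and $g_{kz}$ by $d_zf_{zk}d'_k$ and $g_{kz}/d_zd'_k$ preserves
both relations. We call this a change of normalization.

\subsection{Facts from complex analysis}\label{facts}
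Let $\cA$ be a holomorphic map between spaces of equal dimension, with an
isolated zero at the origin. We use the following standard facts
\cite[Chapter~5]{GH}. Every sufficiently small holomorphic perturbation of
$\cA$ has an isolated zero near the origin. The residue $\Res_\cA(P)$ is
the limit of $\sum P/\Jac\cA$, summed over the solutions of $\cA=y$ near
the origin, as $y\to0$ through regular values. It vanishes if $P$ lies in
the ideal generated by the components of $\cA$. If $\cA=M\mathcal B$ for a
holomorphic matrix $M$, and $\mathcal B(0)=0$, then
$\Res_\cA(P\det M)=\Res_{\mathcal B}(P)$.

We also use that a continuous plurisubharmonic function $U$ on $\C^d$ with
$U\le n\log^+|x|+O(1)$ satisfies $\int(dd^cU)^d\le C_dn^d$; see
\cite[Section~5.6]{Kl}.

\section{A general multilateral matrix inverse}\label{secmain}

\begin{Theorem}\label{main}
Assume {\rm(G)} and {\rm(S)}. For regular $\lambda\in\mathbb P^r$,
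$z\in Z_\lambda$ and $k\in\Lambda$, put
\begin{equation}\label{fg}
f_{zk}=\frac1{W(z)}\prod_{i=0}^r\prod_{t<k_i}\ell_{i,t}(z),
\qquad
g_{kz}=D_k\prod_{i=0}^r\prod_{t>k_i}\ell_{i,t}(z).
\end{equation}
\begin{enumerate}
\item[(i)] Relation \eqref{o1} holds for every regular $\lambda$.
\item[(ii)] The matrices \eqref{fg} are inverses of each other for almost
every $\lambda$.
\item[(iii)] They are inverses of each other for every $\lambda\in\T$
having a neighbourhood over which $\Phi$ is an unramified covering.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $r\le2$, condition (S) just says that the products $A_i$ converge
absolutely. The pair \eqref{one} is the case $r=1$,
$\ell_{0,t}=1-z/a_{-t}$, $\ell_{1,t}=1-z/c_t$. In that case \eqref{bez}
below shows that the sum in \eqref{o1} vanishes only if
$\Phi(z)=\Phi(w)$, so the points $z$ have to be taken from one fibre of
$\Phi$.
\end{Remark}

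\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The first relation.} For arbitrary $z,w\in\C^r$ put
\[
h_{i,t}=\prod_{s<t}\ell_{i,s}(z)\prod_{s>t}\ell_{i,s}(w),\qquad
e_{i,t}=h_{i,t}\ell_{i,t}(w),\qquad H_i=\sum_th_{i,t}u_{i,t}.
\]
Then $h_{i,t}\ell_{i,t}(z)=e_{i,t+1}$. Moreover $e_{i,t}$ tends to
$A_i(w)$ as $t\to-\infty$, and to $A_i(z)$ as $t\to\infty$. We evaluate
\[
\mathcal K(z,w)=\sum_{k\in\Lambda}D_k\prod_{i=0}^rh_{i,k_i}.
\]
Expansion along the first column gives
$|D_k|\le C\sum_i\prod_{j\ne i}|u_{j,k_j}|$. Since any $r$ coordinates
determine $k$, we have $\sum|D_k|<\infty$. Hence the series for
$\mathcal K$ converges absolutely and locally uniformly.

Let $z\ne w$, and complete $v_1=z-w$ to a basis $v_1,\dots,v_r$ with
determinant $\Delta$. By column operations,
\[
\Delta D_k\prod_ih_{i,k_i}=
\det\big(e_{i,k_i},\,e_{i,k_i+1},\,h_{i,k_i}u_{i,k_i}\cdot v_2,\,\dots,\,
h_{i,k_i}u_{i,k_i}\cdot v_r\big).
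\]
Take the Laplace expansion along the first two columns. The minor in rows
$i<j$ is $O(|u_{i,k_i}|+|u_{j,k_j}|)$, so each term of the expansion is
absolutely summable over $\Lambda$. The complementary minor depends only
on the other $r-1$ indices. Fixing these fixes $m=k_i+k_j$, and
\[
\sum_{t\in\Z}\big(e_{i,t}e_{j,m-t+1}-e_{i,t+1}e_{j,m-t}\big)
=A_i(w)A_j(z)-A_i(z)A_j(w)
\]
by telescoping. This is independent of $m$. The other indices can
therefore be summed freely, and we obtain
\begin{equation}\label{bez}
\Delta\,\mathcal K(z,w)=
\det\big(A_i(w),A_i(z),H_i\cdot v_2,\dots,H_i\cdot v_r\big).
\end{equation}
If $\Phi(z)=\Phi(w)$, two columns are proportional, so
$\mathcal K(z,w)=0$. Further, $A_i(z)-A_i(w)=H_i\cdot v_1$ turns
\eqref{bez} into $\mathcal K(z,w)=\det(A_i(w),H_i)$. Letting $w\to z$
gives $\mathcal K(z,z)=W(z)$. This proves (i).

\emph{The second relation for finite products.} Fix $k,l\in\Lambda$. For
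$N$ larger than all $|k_i|$ and $|l_i|$, a superscript $N$ indicates that
the factors with $|t|>N$ have been deleted. We claim that
\begin{equation}\label{fin}
\sum_{\Phi^N(z)=\lambda}g^N_{kz}f^N_{zl}=\delta_{kl}
\qquad\text{for almost every }\lambda.
\end{equation}
Let $L_{i,t}$ be the linear form on $\C^{r+1}$ with
$L_{i,t}(1,z)=\ell_{i,t}(z)$. Put $n=2N+1$ and
\[
\cA_i=\prod_{|t|\le N}L_{i,t},\qquad
P=\prod_{i=0}^r\Big(\prod_{k_i<t\le N}L_{i,t}
\prod_{-N\le t<l_i}L_{i,t}\Big).
\]
By (G), the map $\cA$ vanishes only at the origin. Both $P$ and $\Jac\cA$
are homogeneous of degree $(r+1)(n-1)$, and Euler's identity gives
$\Jac\cA(1,z)=nW^N(z)$. Let $\lambda=[y]$ be a regular value of $\Phi^N$
outside the image of the hyperplane at infinity. The system
$\cA=\varepsilon y$ has $n$ simple solutions on each line $\C(1,z)$ with
$\Phi^N(z)=\lambda$, and no others. So the left side of \eqref{fin} is
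$D_k\sum_{\cA=\varepsilon y}P/\Jac\cA$ for every $\varepsilon\ne0$, and
hence equals $D_k\Res_\cA(P)$. If $k\ne l$, then $l_i>k_i$ for some $i$.
In this case $\cA_i$ divides $P$ and the residue is zero. If $k=l$, then
$P=\prod_i\cA_i/L_{i,k_i}$, and the transformation law with
$\mathcal B=(L_{i,k_i})_i$ gives the residue $1/D_k$. This proves
\eqref{fin}.

\emph{Passage to the limit.} Over $\T$ we have
$g_{kz}f_{zl}=\omega(z)/J(z)$ and $g^N_{kz}f^N_{zl}=\omega(z)/J^N(z)$,
with the same rational function
\begin{equation}\label{om}
\omega=D_k\prod_{i=0}^r
\frac{\prod_{k_i<t<l_i}\ell_{i,t}}{\prod_{l_i\le t\le k_i}\ell_{i,t}}.
\end{equation}
The denominator has $r+1$ more factors than the numerator. By (G), at any
point all but at most $r$ of its factors have modulus at least $c(1+|z|)$.
Therefore
\begin{equation}\label{omb}
|\omega(z)|\le C\sum_I\frac1{(1+|z|)\prod_{\ell\in I}|\ell(z)|},
\end{equation}
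where $I$ runs through the sets of $r$ factors of the denominator.

Let $\chi$ be a continuous function with compact support in $\T$. By the
change of variables formula and \eqref{fin},
\begin{equation}\label{avg}
\int_{\C^r}\chi(R^N)\,\omega\,\overline{J^N}\,dV
=\int_\T\chi(\lambda)\sum_{R^N(z)=\lambda}\frac{\omega(z)}{J^N(z)}\,d\mu
=\delta_{kl}\int_\T\chi\,d\mu .
\end{equation}
On a bounded set, $\max_i|A_i^N|\ge c$ for large $N$, and so all
$|A_i^N|$ are bounded below wherever $\chi(R^N)\ne0$. The first integrand
in \eqref{avg} thus converges boundedly on bounded sets. By \eqref{omb}
and Proposition~\ref{tail} below, the integrals of its modulus over
$|z|>T$ tend to zero as $T\to\infty$, uniformly in $N\le\infty$. It
follows that
\begin{equation}\label{abs}
\int_\T|\chi(\lambda)|\sum_{z\in Z_\lambda}|g_{kz}f_{zl}|\,d\mu
=\int_{\C^r}|\chi(R)\,\omega J|\,dV<\infty,
\end{equation}
and that \eqref{avg} remains true for $N=\infty$. Since $\chi$ is
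arbitrary and $\Lambda$ is countable, (ii) follows.

In the situation of (iii), the terms of \eqref{o2} are holomorphic
functions on a fixed ball around $\lambda$. By \eqref{abs} and the mean
value inequality, the series converges absolutely and uniformly on a
smaller ball. Its sum is continuous, and so equals $\delta_{kl}$
everywhere on that ball.
\end{proof}

\section{A convergence estimate}\label{secest}

The following estimate was used above.

\begin{Proposition}\label{tail}
Assume {\rm(G)} and {\rm(S)}. Let $I$ consist of $r$ of the functions
$\ell_{i,t}$, and let $K\subset\T$ be compact. Then, uniformly for all
sufficiently large $N\le\infty$,
\[
\int_{|z|>T,\ R^N(z)\in K}
\frac{|J^N(z)|}{|z|\prod_{\ell\in I}|\ell(z)|}\,dV\longrightarrow0
\qquad(T\to\infty).
\]
\end{Proposition}

\subsection{Three lemmas}

\begin{Lemma}\label{count}
Let $n\ge1$. For $0\le i\le d$ let $B_i=P_ie^{h_i}$, where $P_i$ is a
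non-zero polynomial on $\C^d$ of degree at most $n$, and $h_i$ is
holomorphic with $|h_i|\le n$ on $|x|\le2$. Put
$S=(B_1/B_0,\dots,B_d/B_0)$. For compact $K\subset(\C^*)^d$,
\[
\int_{|x|\le1,\ S\in K}|\det(\partial_j\log S_i)|^2\,dV\le C_Kn^d .
\]
\end{Lemma}

\begin{proof}
Let $v=\log(\varepsilon+\sum|B_i|^2)$ and
$v_0=\log(\varepsilon+\sum|P_i|^2)$, so that $|v-v_0|\le2n$. The function
$v_1=v_0-2n+8n\log^+|x|$ is at most $v$ for $|x|\le1$, and exceeds $v$
near $|x|=2$. Define $U=\max(v,v_1)$ for $|x|<2$ and $U=v_1$ elsewhere.
Then $U$ is continuous and plurisubharmonic, and
$U\le10n\log^+|x|+O(1)$. Hence $\int_{|x|<1}(dd^cv)^d\le Cn^d$. Let
$\varepsilon\to0$ and apply Fatou's lemma. The limiting form is the
pull-back of the Fubini--Study volume, which is comparable to Haar measure
on $K$.
\end{proof}

On any fixed polydisc, a product $\prod(1+v\cdot x)$ has the form $Pe^h$,
with $\deg P$ and $|h|$ at most
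\begin{equation}\label{deg}
C\Big(1+\sum\min(1,|v|)\Big).
\end{equation}
Indeed, the factors with $|v|$ above a small constant go into $P$, and the
logarithms of the others go into $h$.

\begin{Lemma}\label{small}
Let $\mathsf P$ be a product of probability measures on $\C$, the $j$-th
of which has density at most $C/|z_j|^2$. Then
$\mathsf P(|1+u\cdot z|<\varepsilon)\le C\varepsilon^2$, uniformly in $u$.
In particular, the mean of $|1+u\cdot z|^{-1}$ is bounded uniformly
in $u$.
\end{Lemma}

\begin{proof}
We may assume $\varepsilon\le1/2$. The event then forces $|u_jz_j|\ge c$
for some $j$. When the other variables are fixed, these conditions confine
$z_j$ to a subset of a disc of radius $\varepsilon/|u_j|$ on which its
density is at most $C|u_j|^2$.
\end{proof}

The third lemma is needed only for $r=2$. It says that an exponential
factor affects the bound of Lemma~\ref{count} only through a small set.

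\begin{Lemma}\label{expo}
Let $n,\kappa\ge1$, and let $S=(P_1/P_0)e^{\gamma x+h}$ be a function of
one variable, with $\deg P_i\le n$ and with $h$ holomorphic and
$|h|\le n$ on $|x|\le8$. Put $F=S'/S$ and $\Gamma=n+|\gamma|$. Let
$G=\{|x|\le1:S(x)\in K\}$, where $K\subset\C^*$ is compact. There is a set
$E$ such that
\[
\operatorname{area}(E)\le
C_K\Big(\frac{n^2}{\kappa\Gamma^2}+\frac1\Gamma\Big),\qquad
\int_{G\setminus E}|F|^2\,dV\le C_K\kappa n .
\]
\end{Lemma}

\begin{proof}
Lemma~\ref{count} gives $\int_G|F|^2\le C\Gamma$. We may therefore assume
$|\gamma|\ge C_0n$ for a large constant $C_0$, since otherwise
$E=\emptyset$ will do. Write $F=\gamma+h'+\sum\pm1/(x-x_m)$, with at most
$2n$ points $x_m$, and note that $|h'|\le Cn$ for $|x|\le7$.

For $0<\sigma\le|\gamma|/8$ let $U=\{|x|<2:|F|<2\sigma\}$. On $U$ we have
$\sum|x-x_m|^{-1}\ge|\gamma|/2$, while
$\int_U|x-x_m|^{-1}\le C\operatorname{area}(U)^{1/2}$. Thus
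$\operatorname{area}(U)\le Cn^2/|\gamma|^2$.

By averaging, choose $x_*$ with $|x_*|<1$ and
$\sum|x_*-x_m|^{-1}\le Cn$. For $|w|<2\sigma$, the holomorphic function
$(F(x)-w)\prod_m(x-x_m)/(x_*-x_m)$ has modulus at least $|\gamma|/2$ at
$x_*$, and at most $|\gamma|e^{Cn}$ for $|x|\le7$. By Jensen's formula,
$F$ takes the value $w$ at most $Cn$ times in $U$. Hence
$\int_U|F'|^2\le Cn\sigma^2$.

Away from the zeros and poles of $S$, the function $v=\log(|S|+|S|^{-1})$
is subharmonic and satisfies $|\nabla v|\le|F|$. On $G$ its Laplacian is
at least $c|F|^2$. Let $\eta\ge0$ be smooth, equal to $1$ on $[0,1]$, and
supported in $[0,2)$. Integrate the Laplacian of $v$ by parts against
$\eta(|x|)\eta(|F|/\sigma)$, which vanishes near those zeros and poles.
Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{low}
\int_{G\cap\{|F|\le\sigma\}}|F|^2
\le C\int_U(\sigma+|F'|)\le C\sigma n^{3/2}/|\gamma| .
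\end{equation}
Take $\sigma_0=|\gamma|\min(\kappa n^{-1/2},1/8)$ and
$E=G\cap\{|F|>\sigma_0\}$. The integral bound follows from \eqref{low}.
The part of $G$ where $|F|>|\gamma|/16$ has area at most $C/|\gamma|$. By
\eqref{low}, the part where $\sigma<|F|\le2\sigma$ has area at most
$Cn^{3/2}/(\sigma|\gamma|)$, provided that $\sigma\le|\gamma|/16$. Summing
over these $\sigma=2^j\sigma_0$ gives the area bound.
\end{proof}

\subsection{Proof of Proposition~\ref{tail}}
By (G) we may take the members of $I$ as coordinates $z_1,\dots,z_r$, and
no other $\ell_{i,t}$ vanishes at the new origin. Divide each of the
others by its value there. This multiplies $R^N$ by a constant which stays
in a compact subset of $\T$, and we enlarge $K$ accordingly. The other
factors now have the form $\ell=1+u\cdot z$, and (S) still holds. Sums
over $u$ refer to these factors. Let $z_j$ be a factor of $A_{i(j)}$.
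After renumbering the $A_i$, we may assume that $i(j)\ne0$ for all $j$.

Truncation replaces some of the $u$ by zero. All bounds below are
increasing in each $|u|$, so we omit $N$. The letters $s,T,T'$ denote
powers of $2$, with $T\ge2$. Put
\begin{gather*}
\cJ=z_1\cdots z_rJ=\det(z_j\partial_j\log R_i),\qquad
G_T=\{T/2<|z|\le T,\ R\in K\},\\
X(T)=\int_{G_T}|\cJ|\,d\mu,\qquad \nu(T)=1+\sum\min(1,T|u|).
\end{gather*}
It suffices to bound $X(T)/T$ by a summable sequence.

Clearly $\nu(T)\le CT$. For $r\ge3$ we also have
\begin{equation}\label{beta}
\sum_T\beta_T<\infty,\qquad\text{where }\beta_T=\nu(T)^{r/2}/T.
\end{equation}
To see this, let $m(T)$ count the $u$ with $|u|\ge1/T$. The weights
$(1+|t|)^\alpha$ of these $u$ add up to at least $c\,m(T)^{r/2}$, so (S)
gives $\sum_Tm(T)^{r/2}/T<\infty$. Since
$\nu(T)\le1+2\sum_{j\ge0}2^{-j}m(2^jT)$ and $2/r<1$, Minkowski's
inequality gives \eqref{beta}. For every $r$ we thus have
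$\nu(T)^{r/2}\le CT$. Consequently, contributions to $X(T)$ of size
$\nu(T)^{(r-1)/2}$ times a power of $\log T$ are negligible. Finally,
Lemma~\ref{count} and \eqref{deg} give
\begin{equation}\label{L2}
\int_{G_T}|\cJ|^2d\mu\le C\nu(T)^r\le CT^r .
\end{equation}

\medskip\emph{Step 1: some coordinate is very small.} Put
$\tau=T^{-15r^2}$. We show that the part of $G_T$ where
$\min|z_j|\le\tau$ is negligible.

Let $\mathsf P$ be the probability measure on $|z|\le T$ proportional to
$d\mu/\prod_j\log^2(eT/|z_j|)$. For fixed $p\ge1$, the $L^p(\mathsf P)$
norm of $\log|\ell|$ is at most $C_pT|u|$. This is clear if $T|u|\le1/2$,
and follows from Lemma~\ref{small} otherwise. So $\log|A_0|$ has norm at
most $C_pT$. On $G_T$ we have $|A_0|\le C|A_{i(j)}|\le|z_j|e^{CT}$, whence
$\log(eT/|z_j|)\le CT+\big|\log|A_0|\big|$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{crude}
\mu(E)\le CT^{2r}\,\mathsf P(E)^{1/2}\qquad(E\subset G_T).
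\end{equation}
The function $Q=\sum|u|/|\ell|$ has bounded mean, by Lemma~\ref{small}.
The part of $G_T$ where $Q>T^{6r}$ therefore has $\mu$-measure
$O(T^{-r})$. By \eqref{L2} it contributes $O(1)$ to $X(T)$.

Now let $z\in G_T$ and $Q(z)\le T^{6r}$. For $|z'-z|\le T^{-6r}/2$ we have
\begin{equation}\label{near}
\sum|\ell(z')/\ell(z)-1|\le1/2 .
\end{equation}
So $\cJ$ is holomorphic and $O(T^{7r^2})$ on this polydisc. Let
$\Sigma=\{j:|z_j|\le\tau\}$, and obtain $z^0$ from $z$ by setting these
coordinates to zero. Cauchy's estimate gives
\[
|\cJ(z)-\cJ(z^0)|\le C\tau T^{7r^2+6r}\le CT^{-2r}.
\]
By \eqref{crude} we may replace $\cJ(z)$ by $\cJ(z^0)$, at a total cost of
$O(1)$.

Fix $\Sigma\ne\emptyset$. At $z^0$, each column $j\in\Sigma$ of $\cJ$ is
the $i(j)$-th unit vector. Hence $\cJ(z^0)=0$ unless these $i(j)$ are
distinct, which we now assume. Up to sign, $\cJ(z^0)$ is then the
analogous determinant for the $d=r-|\Sigma|$ functions $R_i$,
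$i\notin i(\Sigma)$, on the coordinate subspace containing $z^0$. By
\eqref{near}, their values at $z^0$ lie in a fixed compact subset of
$\C^*$. Also by \eqref{near}, for $j\in\Sigma$ the value of
$R_{i(j)}/z_j$ at $z$ is within a bounded factor of its value at $z^0$.
For fixed $z^0$, the condition $R\in K$ thus confines $z_j$ to an annulus
of bounded Haar measure. We integrate out these variables. In the other
variables, which satisfy $\tau<|z_j|\le T$, we apply the Cauchy--Schwarz
inequality and Lemma~\ref{count}. The result is at most
$C(\nu(T)\log T)^{d/2}$, which is negligible because $d\le r-1$.

\medskip\emph{Step 2: no coordinate is very small.} By symmetry we may
assume that $z_1$ is the coordinate of least modulus. For $\tau<s\le T$,
let $X(s,T)$ be the contribution of such points with $s/2<|z_1|\le s$.
Expand
\[
\cJ=\sum_i\pm(z_1\partial_1\log R_i)M_i
\]
along the first column. Lemma~\ref{count}, applied for fixed $z_1$, bounds
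the integral of $|M_i|^2$ over our region by $C\nu(T)^{r-1}$. Applied for
fixed $z'=(z_2,\dots,z_r)$, it bounds the integral of
$|z_1\partial_1\log R_i|^2$ in the first variable by
\[
C\Big(1+\sum\min\big(1,s|u|/|\ell(0,z')|\big)\Big).
\]
By Lemma~\ref{small}, the mean of this expression with respect to Haar
measure on $s/2<|z_j|\le T$ ($j\ge2$) is at most $C\nu(s)$. Hence
\begin{equation}\label{box}
X(s,T)\le C\nu(s)^{1/2}\nu(T)^{(r-1)/2}\log^r(2T/s).
\end{equation}
The values $s\le1$ are negligible. For $r=1$ we get $X(T)\le CT^{1/2}$,
which suffices. For $r\ge3$ and $s>1$ we get
\[
X(s,T)/T\le C(\beta_s+\beta_T)(s/T)^{1/r}\log^r(2T/s),
\]
which is summable over $s\le T$ by \eqref{beta}. Only $r=2$ remains.

\medskip\emph{Step 3: the case $r=2$.} For $s\le T^{1/2}$, the bound
\eqref{box} is $O(T^{3/4}\log^2T)$, which suffices. Let $s>T^{1/2}$ and
put
\[
\delta=\frac sT,\qquad
a_T=\frac1T\Big(1+\sum\min(1,T|u|)^2\Big),\qquad
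n=T\sum_{s\le T'\le T}a_{T'}.
\]
Since $\sum|u|<\infty$, we have $\sum_Ta_T<\infty$. Also $n\le CT$ and
$\delta n\ge1$. It is enough to prove
\begin{equation}\label{two}
X(s,T)\le Cn\delta^{1/6}\log(2/\delta)+CT^{3/4},
\end{equation}
because the right side divided by $T$ is summable over these $s$ and $T$.

Call $u$ \emph{small} if $T|u|\le10^{-3}$. Let $E_i(z)$ be the sum of
$u\cdot z$ over the small $u$ in $A_i$, minus the same sum for $A_0$. Put
$\|E\|=\max(s|\partial_1E|,T|\partial_2E|)$ and
$L=\max_i\|E_i\|$, so that $L\le CT$. Say $\|E_1\|=L$. For one choice of
sign, $\|E_2\pm E_1\|\ge L$. With this sign put
\[
S_1=R_1,\quad S_2=R_2R_1^{\pm1},\quad E'_1=E_1,\quad E'_2=E_2\pm E_1 .
\]
The map $S$ has the same logarithmic Jacobian as $R$.

Write $z=x_1d_1+x_2d_2$, where $d_1=2(s,c_1s)$ and $d_2=2(c_2s,T)$, and
put $\delta_1=\delta$, $\delta_2=1$. We can choose
$c_1,c_2\in\{0,\pm\frac12\}$ so that
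\[
|E'_i(d_j)|\ge c\,\delta_jL\qquad(i,j=1,2),
\]
since each $i$ excludes at most one of the three values of $c_j$. Our
region corresponds to a subset $G$ of $|x|\le1$, and
$X(s,T)\le C\int_G|J_x|\,dV$, where $J_x$ is the logarithmic Jacobian with
respect to $x$. For small $u$ we have
$\log\ell=u\cdot z+O(T^2|u|^2)$, and there are at most $Cn$ other factors.
After a common exponential is removed from the $A_i$, Lemma~\ref{count}
gives
\begin{equation}\label{L2b}
\int_G|J_x|^2dV\le C(n+L)^2.
\end{equation}

Restrict $S_i$ to the line through $p=x_{3-j}d_{3-j}$ in the direction
$d_j$. For small $u$ and $|x_j|\le8$,
\[
\log\ell(p+x_jd_j)=\log\ell(p)+x_j\,u\cdot d_j+O(\delta_jT^2|u|^2).
\]
By \eqref{deg}, Lemma~\ref{expo} therefore applies with
$\gamma=E'_i(d_j)$, and with its parameter $n$ equal to
\[
n(p)=C\delta_jn+C\sum_{u\text{ not small}}
\min\big(1,\delta_jT|u|/|\ell(p)|\big).
\]
By Lemma~\ref{small}, the $L^2$ norm of a summand over $|x_{3-j}|\le1$ is
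at most $C\min(1,\delta_jT|u|)\log(2/\delta)$. If $T'$ is the power of $2$
in $[\delta_jT,T]$ nearest to $1/|u|$, then
\[
\min(1,\delta_jT|u|)\le C(\delta_jT/T')\min(1,T'|u|)^2 .
\]
Hence $\|n(p)\|_2\le C\delta_jn\log(2/\delta)$. Moreover
$n(p)+|\gamma|\ge c\,\delta_j(n+L)$.

Take $\kappa=\delta^{-1/3}$, and let $E$ be the union of the exceptional
sets from Lemma~\ref{expo}, over all $i,j$ and all lines. Then
\begin{gather*}
\operatorname{vol}(E)\le
\frac{Cn^2\log^2(2/\delta)}{\kappa(n+L)^2}+\frac C{\delta(n+L)},\\
\int_{G\setminus E}|\partial_{x_j}\log S_i|^2dV
\le C\kappa\delta_jn\log(2/\delta).
\end{gather*}
By the second bound, $G\setminus E$ contributes at most
$C\kappa\delta^{1/2}n\log(2/\delta)$ to $\int_G|J_x|$. By the first bound
and \eqref{L2b}, $G\cap E$ contributes at most
$C\kappa^{-1/2}n\log(2/\delta)+C((n+L)/\delta)^{1/2}$. Since
$\delta>T^{-1/2}$, this proves \eqref{two} and the proposition. \qed

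\section{Some applications}\label{secappl}

\subsection{Triangular inversions}
Take $\lambda=[1:0:\dots:0]$. Then $Z_\lambda$ consists of the points
$p_n$, $n\in\Z^r$, defined by $\ell_{1,n_1}=\dots=\ell_{r,n_r}=0$, and
$\lambda$ is regular by (G). Identify $\Lambda$ with $\Z^r$ by dropping
$k_0$, and write $|k|=k_1+\dots+k_r$ and $a_t=\ell_{0,-t}$. Both matrices
\eqref{fg} are now lower-triangular. Dividing by diagonal entries, we
obtain from Theorem~\ref{main}\,(i)
\begin{equation}\label{tri}
\sum_{l\le k\le n}
\frac{\prod_{t=|k|+1}^{|n|}a_t(p_n)}
{\prod_{i=1}^r\prod_{t=k_i}^{n_i-1}\ell_{i,t}(p_n)}\cdot
\frac{D_k}{D_l}\cdot
\frac{\prod_{t=|l|}^{|k|-1}a_t(p_l)}
{\prod_{i=1}^r\prod_{t=l_i+1}^{k_i}\ell_{i,t}(p_l)}=\delta_{nl}.
\end{equation}
This identity involves finitely many functions, and is homogeneous of
degree zero in $p_n$ and $p_l$. So it holds for generic linear forms on
any space of dimension $r+1$, with no decay condition. For $r=1$ it is
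\eqref{kr}.

For $Y\ne0$, let $V_Y$ be the space of holomorphic functions on $\C^*$
with $\varphi(qx)=\varphi(x)/(Y(-x)^{r+1})$. We recall from
\cite[Section~3]{RS06} that $V_Y$ has dimension $r+1$, and that it consists
of the multiples of the products $\prod_{j=0}^r\theta(xy_j)$ with
$y_0\cdots y_r=Y$. Further, for $\varphi_j\in V_Y$, the determinant
$\det(\varphi_j(x_i))$ is a constant multiple of
\[
\Delta_\theta(x)=\theta(Yx_0\cdots x_r)\prod_{i<j}x_j\theta(x_i/x_j).
\]
Let the forms in \eqref{tri} be the evaluations on $V_1$ at points $a(t)$
and $c_i(t)$. Then
$p_l(x)=\theta(xc_1(l_1)\cdots c_r(l_r))\prod_j\theta(x/c_j(l_j))$, and
\eqref{tri} is the elliptic $A_r$ inversion of
\cite[Theorem~3.1]{RS20}. That result contains the inversions of
\cite[Lemma~3.2]{Wa} and \cite[Theorem~3.1]{S97}.

\subsection{Basic hypergeometric inversions}
In general the points of $Z_\lambda$ are given only implicitly. In the
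following case they form a lattice.

\begin{Corollary}\label{qcor}
Let $x_0,\dots,x_r,y_0,\dots,y_r\in\C^*$ be generic, and let
$\epsilon_0,\dots,\epsilon_r\in\{\pm1\}$. For $k,n\in\Lambda$ write
$\xi_i=x_iq^{\epsilon_ik_i}$ and $\eta_j=y_jq^{n_j}$. The matrices
\begin{align*}
F_{nk}&=\frac{\prod_{i,j=0}^r(q(\xi_i\eta_j)^{-\epsilon_i};q)_\infty}
{(q;q)_\infty^r\prod_{i<j}\langle\eta_i/\eta_j\rangle},\\
G_{kn}&=\frac{\prod_{i,j=0}^r(q(\xi_i\eta_j)^{\epsilon_i};q)_\infty}
{(q;q)_\infty^r\,\langle\xi_0\cdots\xi_r\,y_0\cdots y_r\rangle
\prod_{i<j}\langle\xi_i/\xi_j\rangle}
\end{align*}
are inverses of each other.
\end{Corollary}

\begin{proof}
Put $Y=y_0\cdots y_r$. Identify $z\in\C^r$ with an unordered tuple $\eta$
of product $Y$ by means of
\[
P(x)=1+z_1x+\dots+z_rx^r+Y(-x)^{r+1}=\prod_{j=0}^r(1-x\eta_j).
\]
With $x=x_iq^{\epsilon_it}$, let $\ell_{i,t}=P(x)$ if $\epsilon_it\ge0$,
and $\ell_{i,t}=P(x)/(Y(-x)^{r+1})$ otherwise. Condition (S) holds by
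geometric decay. Condition (G) follows from Vandermonde's determinant and
its consequence
\[
\det\big(P(x_i),\nabla_zP(x_i)\big)
=(1-Yx_0\cdots x_r)\prod_{i<j}(x_j-x_i)=:\Delta_0(x).
\]

We have $A_i=\Theta(x_i)$, where $\Theta(x)=\prod_j\theta(x\eta_j)$ lies in
$V_Y$. Evaluation at $x_0,\dots,x_r$ is an isomorphism of $V_Y$ onto
$\C^{r+1}$, so $\Phi(z)$ records exactly the zeros of $\Theta$. The fibre
through $y$ is therefore $\{yq^n:n\in\Lambda\}$. For generic $y$ the zeros
of $\Theta$ are simple, so $y$ is locally a holomorphic function of
$\lambda$. The maps $\lambda\mapsto yq^n$ are disjoint local sections
which exhaust the fibres. Thus Theorem~\ref{main}\,(iii) applies.

The derivatives of $\Theta$ with respect to $z$ also lie in $V_Y$. Hence
$W=\rho(\eta)\Delta_\theta(x)$, with $\rho$ independent of the $x_i$. To
find $\rho$, write $\Theta=P\Pi$ with
$\Pi(x)=\prod_j\langle x\eta_j\rangle$, and put $x_i=1/\eta_i$ for
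$i\ge1$. Then $W=\Delta_0(x)\prod_{i=0}^r\Pi(x_i)$. Dividing by
$\Delta_\theta(x)$ and letting $x_0\to1/\eta_0$, we get
\[
\rho(\eta)=(q;q)_\infty^{2r}\prod_{i<j}\langle\eta_i/\eta_j\rangle .
\]

Finally, $f_{zk}g_{kw}$ does not change when finitely many $\ell_{i,t}$
are multiplied by constants. We may thus compute it with $x$ replaced by
$\xi$ and $k$ by $0$. In that case $D_0=\Delta_0(\xi)$, and the products
in \eqref{fg} are the numerators of $F$ and $G$. For $z=yq^n$ and
$w=yq^l$ we find $f_{zk}g_{kw}=F_{nk}G_{kl}$. The two pairs therefore
differ by a change of normalization.
\end{proof}

\begin{Remark}
Take $r=1$, $\epsilon=(1,1)$, $x=(1,a)$ and $y=(1/c,b/a)$, with indices
$(-k,k)$ and $(-l,l)$. Then $G_{kl}/G_{00}$ is the entry of \eqref{sch}
multiplied by $(ab/c)^kq^{k^2-k}(a/bc)^lq^{l-l^2}$. We recover
\cite[Theorem~3.1]{S03}, without using the ${}_6\psi_6$ summation. For
general $r$, the two $A_r$ inverses of \cite[Section~3]{S09} are, up to
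normalization, the case of equal signs and the case in which one sign
differs from the others. We have not found the remaining cases, which
begin at $r=3$, in the literature.
\end{Remark}

\begin{Remark}
The choice $a_t=ap^t+p^{-t}/a$, $c_t=cq^t+q^{-t}/c$ in \eqref{one}, with
independent bases $0<|p|,|q|<1$ and generic $a,c$, gives a bilateral
extension of Gasper's bibasic inverse~\cite{Ga}.
\end{Remark}

\section{More on the hypotheses}\label{secmore}

\subsection{Exceptional values}
In Theorem~\ref{main}\,(ii), ``almost every'' cannot be replaced by
``every regular'', even if convergence is assumed.

\begin{Proposition}
For $r=1$ there are sequences satisfying {\rm(G)} and {\rm(S)}, and a
regular $\lambda\in\T$ with $Z_\lambda$ infinite, for which all the series
\eqref{o2} converge absolutely but \eqref{o2} fails whenever $k=l$.
\end{Proposition}

\begin{proof}
Let $M(z)=z+\sum_{j\ge1}1/(2^j-z)$ and $B(z)=\prod_{j\ge1}(1-z/2^j)$. The
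entire functions $A_0=MB$ and $A_1=(M+1)B$ have order zero. Since $M$
preserves the upper half-plane, their zeros are real and simple, and
interlace with the points $2^j$. Hadamard's theorem, with the zeros
indexed by $\Z$, gives factorizations satisfying (G) and (S).

Here $R=1+1/M$. For $\lambda=[1:1]$ we have $Z_\lambda=\{2^j:j\ge1\}$, and
$J=-1$ on this set. The series converge absolutely because
$\omega=O(z^{-2})$. If $b$ and $a$ are the zeros of $\ell_{0,k_0}$ and
$\ell_{1,k_1}$, then $M(b)=0$ and $M(a)=-1$, so
\[
\sum_zg_{kz}f_{zk}=\sum_{j\ge1}\Big(\frac1{2^j-b}-\frac1{2^j-a}\Big)
=1+a-b\ne1.\qedhere
\]
\end{proof}

\subsection{Optimality of the weight}
For $r\le2$ there is no weight in (S). For $r\ge3$ no weight of smaller
order suffices. The construction uses Latt\`es' rational functions.

\begin{Theorem}
Let $r\ge3$, $w_t\ge1$ and $w_t=o(|t|^{r/2-1})$. There are functions
$\ell_{i,t}=1+u_{i,t}\cdot z$ satisfying {\rm(G)} and
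$\sum w_t|u_{i,t}|<\infty$, such that
$\sum_{z\in Z_\lambda}|g_{0z}f_{z0}|=\infty$ for every regular
$\lambda\in\T$.
\end{Theorem}

\begin{proof}
We work in the Banach space of arrays $u$ with norm $\sum w_t|u_{i,t}|$,
and take $k=l=0$ in \eqref{om}. Fix a compact set $K\subset\T$ and a
number $m$. Let $O(K,m)$ consist of the $u$ with $D_0\ne0$ such that, for
each $\lambda\in K$, some finite set of isolated points of $R^{-1}(\lambda)$
has $\sum|\omega/J|>m$. Here a term with $J=0$ counts as $+\infty$. This
set is open, because isolated zeros persist and $K$ is compact. Condition
(G) is a countable family of open dense conditions. By Baire's theorem it
suffices to show that $O(K,m)$ is dense.

Let $\wp$ be the Weierstrass function of the Gaussian lattice $\Omega$.
Choose $v_\pm$ with $\wp(v_\pm)=\pm1$, and put $E=(\wp-1)/(\wp+1)$. For a
positive integer $M$, comparison of zeros, poles and values at $0$ gives
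\[
E(Mv)=\frac{p_+(1/\wp(v))}{p_-(1/\wp(v))},\qquad
p_\pm(y)=\prod_{\zeta\in\Omega/M\Omega}
\Big(1-y\,\wp\Big(\frac{v_\pm+\zeta}M\Big)\Big).
\]
Since $\wp$ has double poles, the $j$-th largest coefficient of $y$ among
these factors is $O(M^2/j)$.

Start from an array with $D_0\ne0$, in which $u_{i,t}\ne0$ exactly for
$|t|\le N$. Such arrays are dense. Let $T=\varepsilon M^r$. Multiply $A_0$
by $\prod_jp_-(z_j/T)$. For $i\ge1$, multiply $A_i$ by the same product
with $p_+(z_i/T)$ in place of $p_-(z_i/T)$. Give the new factors the
indices $t=N+1,\dots,N+rM^2$, in order of decreasing $|u|$. For fixed
$\varepsilon$, the norm of the change is at most
\[
\frac{CM^2}T\sum_{j\le rM^2}\frac{w_{N+j}}j
=\frac{M^2}T\,o(M^{r-2})=o(1)\qquad(M\to\infty).
\]

Substitute $z_j=T/\wp(v_j)$. Choose a closed ball $B$ of points $v$ near
which this substitution is biholomorphic, and on which none of the
original forms $u_{i,t}\cdot z$ vanishes. For large $T$ we have on $B$
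\[
R_i=\Psi_i(v)E(Mv_i),\qquad|\omega|\ge cT^{-r-1},
\]
where $\Psi_i$, $1/\Psi_i$ and $\nabla\Psi_i$ are bounded independently of
$M$ and $T$.

Let $\zeta\in4\Omega^r$, with $\zeta/M$ in the ball concentric to $B$ of
half the radius, and put $v=(\zeta+x)/M$. For $|x|\le2$, the system
$R=\lambda$ reads $E(x_i)=\lambda_i/\Psi_i$, and $\Psi$ is constant up to
$O(1/M)$. With $\Psi$ constant, this system has an isolated solution with
$|x|\le1$. By persistence and compactness, for large $M$ the actual system
has an isolated solution with $|x|<2$, for all such $\zeta$ and all
$\lambda\in K$. This gives at least $cM^{2r}$ distinct solutions. At each
of them $E(Mv_i)$ lies in a fixed compact subset of $\C^*$, so $E'/E$ is
bounded there and $|J|\le CM^rT^{-r}$. Summing over these solutions,
\[
\sum|\omega/J|\ge cM^{2r}\,T^{-r-1}\,M^{-r}T^r=c/\varepsilon,
\]
with $c$ independent of $\varepsilon$ and $M$. Taking first $\varepsilon$
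small and then $M$ large, we obtain an element of $O(K,m)$ as close to the
given array as we wish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} A.~D.~Baranov and D.~V.~Yakubovich, Completeness and spectral
synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint
operators, arXiv:1212.5965.

\bibitem{Br} D.~M.~Bressoud, A matrix inverse, \emph{Proc. Amer. Math.
Soc.} \textbf{88} (1983), 446--448.

\bibitem{Ca} J.~A.~Carlson, A moving lemma for the transcendental Bezout
problem, \emph{Ann. of Math.} \textbf{103} (1976), 305--330.

\bibitem{Ch} W.~Chu, Inversion techniques and combinatorial identities,
\emph{Boll. Un. Mat. Ital. B} (7) \textbf{7} (1993), 737--760.

\bibitem{Cl} D.~N.~Clark, One dimensional perturbations of restricted
shifts, \emph{J. Analyse Math.} \textbf{25} (1972), 169--191.

\bibitem{Ga} G.~Gasper, Summation, transformation, and expansion formulas
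for bibasic series, \emph{Trans. Amer. Math. Soc.} \textbf{312} (1989),
257--277.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic
Geometry}, Wiley, New York, 1978.

\bibitem{Kl} M.~Klimek, \emph{Pluripotential Theory}, Oxford University
Press, 1991.

\bibitem{Kr} C.~Krattenthaler, A new matrix inverse, \emph{Proc. Amer.
Math. Soc.} \textbf{124} (1996), 47--59.

\bibitem{KKM} A.~A.~Kytmanov, A.~M.~Kytmanov and E.~K.~Myshkina, Residue
integrals and Waring's formulas for a class of systems of transcendental
equations in $\mathbb C^n$, arXiv:1709.00791.

\bibitem{Ma} X.~Ma, The $(f,g)$-inversion formula and its applications:
the $(f,g)$-summation formula, arXiv:math/0505042.

\bibitem{RS06} H.~Rosengren and M.~Schlosser, Elliptic determinant
evaluations and the Macdonald identities for affine root systems,
\emph{Compos. Math.} \textbf{142} (2006), 937--961.

\bibitem{RS20} H.~Rosengren and M.~J.~Schlosser, Multidimensional matrix
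inversions and elliptic hypergeometric series on root systems,
\emph{SIGMA} \textbf{16} (2020), 088.

\bibitem{S97} M.~Schlosser, Multidimensional matrix inversions and $A_r$
and $D_r$ basic hypergeometric series, \emph{Ramanujan J.} \textbf{1}
(1997), 243--274.

\bibitem{S03} M.~Schlosser, Inversion of bilateral basic hypergeometric
series, \emph{Electron. J. Combin.} \textbf{10} (2003), R10.

\bibitem{S09} M.~J.~Schlosser, Multilateral inversion of $A_r$, $C_r$ and
$D_r$ basic hypergeometric series, arXiv:math/0608742.

\bibitem{S24} M.~J.~Schlosser, A family of orthogonal functions on the
unit circle and a new multilateral matrix inverse, arXiv:2412.03559.

\bibitem{Wa} S.~O.~Warnaar, Summation and transformation formulas for
elliptic hypergeometric series, \emph{Constr. Approx.} \textbf{18} (2002),
479--502.

\end{thebibliography}

\end{document}
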